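\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Phase-coherent evolution of eccentric inspiral orbits through the separatrix of a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the time and azimuth at which an eccentric inspiral of small mass ratio $\eta$ plunges into a Schwarzschild black hole, in terms of initial data set $O(1/\eta)$ orbits earlier. The result is a closed formula whose only input is the usual first post-adiabatic inspiral. For any self-force model that is smooth on the orbital phase space and drives the orbit across the separatrix at nonzero eccentricity, we prove that the error is $O(\eta\ln^2\eta)$, away from fine-tuned initial data. The same bound holds along the whole orbit, and it is optimal up to the logarithms. The derivation uses osculating elements that are analytic across the separatrix, and it extends to equatorial orbits in Kerr geometry.
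\end{abstract}

\maketitle

{\it Introduction.} A compact object orbiting a massive black hole spirals inward under its gravitational self-force (GSF), completing $O(1/\eta)$ orbits before it plunges. Gravitational-wave templates must follow the orbital phase to a fraction of a radian. Warburton {\it et al.}~\cite{WABGS} computed the first eccentric inspirals driven by the full first-order GSF, using the osculating geodesics of Ref.~\cite{PP}. Their orbital elements $p,e$ are singular at the separatrix $p=6+2e$, and their evolution is adiabatic only while $p-6-2e\gg\eta^{1/2}$. The calculation therefore ends before the plunge.

The method has since been extended to high eccentricity \cite{OWE}, accelerated by averaging \cite{vdMW}, and applied in Kerr geometry \cite{LvdMW}. With the second-order force included, averaging gives the first post-adiabatic (1PA) approximation, whose phase error is $O(\eta)$ at a fixed distance from the separatrix \cite{HF,PW}. For quasicircular orbits, 1PA waveforms are available \cite{Wardell} and the transition to plunge is well understood \cite{OT}. The eccentric transition is sensitive to the radial phase at which the separatrix is crossed \cite{OS}. The late adiabatic inspiral was solved in Ref.~\cite{LC}, and Barack {\it et al.}~\cite{BCLLP,Lhost} recently constructed the transition at leading order in $\eta$, as a function of the crossing phase. That phase, however, depends on the entire inspiral at 1PA order. To predict it, and with it the time of merger, one must control the 1PA expansion in the region where it becomes singular.

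The closest general results come from the theory of separatrix crossing. There the jump of the slow variables is expressed through Gamma functions of a {\it pseudo-phase}, for both Hamiltonian \cite{jump} and dissipative \cite{Neishtadt} perturbations. Neishtadt and Okunev \cite{NO} related the pseudo-phase to the initial data for general perturbations, with an error $O(\eta^{1/3}|\ln\eta|^{1/3})$. Their bound on the error of second-order averaging amounts to $O(1)$ in time or azimuth during the last radial cycles.

Here we obtain the complete orbit, from the initial apastron into the plunge, with a phase error $O(\eta\ln^2\eta)$. The 1PA accuracy is thus retained through the separatrix, up to logarithms. The main results are Eq.~(\ref{uniform}) for the inspiral and Eqs.~(\ref{phif}) and (\ref{tf}) for the plunge. We take from Refs.~\cite{jump,Neishtadt,NO} the notion of a pseudo-phase and the idea of summing logarithmic periods into a Gamma function. The gain in accuracy comes from a return map in which the singularity at the separatrix is explicit.

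We set $G=c=M=1$, where $M$ is the mass of the hole, and use Schwarzschild coordinates with the orbit in the equatorial plane. The specific energy and angular momentum are $E$ and $L$, proper time is $\tau$, and $\ell\equiv\ln(1/\eta)$.

{\it Regular osculating elements.} Let $u=1/r$, and let a prime on an orbital variable denote $d/d\varphi$. An orbit with self-acceleration $a^\alpha$ obeys
\begin{equation}\label{eom}
u''=\frac1{L^2}-u+3u^2-\frac{a^r+u'a_\varphi}{L^2u^2},\qquad
L'=\frac{a_\varphi}{Lu^2},\qquad
t'=\frac{E}{Lu^2(1-2u)},
\end{equation}
with $E^2=L^2u'^2+(1-2u)(1+L^2u^2)$. On a geodesic, $P=(u-1/6)/2$ satisfies the Weierstrass equation $P''=6P^2-g_2/2$. Here $g_2=1/12-L^{-2}$, and $g_3=4P^3-g_2P-P'^2$ is conserved. Osculating schemes based on this form were given in Ref.~\cite{YHL}. We use instead the expansion of the Weierstrass function in its nome. For two real variables $x,y$, put $q=xy$, $D=x\partial_x-y\partial_y$, and
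\begin{equation}
W(x,y)=\frac1{12}-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}
-\sum_{n\ge0}\left[\frac{q^nx}{(1+q^nx)^2}+\frac{q^ny}{(1+q^ny)^2}\right].
\end{equation}
This function is analytic for $|q|<1$, away from the zeros of the denominators. It satisfies the classical identity \cite{Silverman}
\begin{equation}
(DW)^2=4W^3-\tfrac1{12}E_4W+\tfrac1{216}E_6,
\end{equation}
where $E_4=1+240q+\cdots$ and $E_6=1-504q-\cdots$ are the Eisenstein series. We define elements $(x,y,\kappa)$ by
\begin{equation}\label{chart}
P=\kappa^2W,\qquad P'=\kappa^3DW,\qquad g_2=\kappa^4E_4/12 .
\end{equation}
Then $g_3=-\kappa^6E_6/216$, and geodesic motion is linear: $x'=\kappa x$, $y'=-\kappa y$, $\kappa'=0$.

To find the Jacobian, contract the volume forms $dP\wedge dP'\wedge dg_2$ and $dx\wedge dy\wedge d\kappa$ with the geodesic flow. The results are $\frac12dg_2\wedge dg_3$ and $\kappa\,dq\wedge d\kappa$. The standard relation $3E_6\,dE_4/dq-2E_4\,dE_6/dq=1728\prod_{n\geq1}(1-q^n)^{24}$ then gives
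\begin{equation}
\frac{\partial(P,P',g_2)}{\partial(x,y,\kappa)}
=\frac1{2\kappa}\frac{\partial(g_2,g_3)}{\partial(q,\kappa)}
=-\frac23\,\kappa^8\prod_{n\ge1}(1-q^n)^{24}.
\end{equation}
By continuity this holds at $x=y=0$ too. It never vanishes for $\kappa>0$, so the elements are regular on both sides of $q=0$.

Bound eccentric geodesics have $0<q<1$. Explicitly, $\ln(1/q)=2\pi{\sf K}(k)/{\sf K}(\sqrt{1-k^2})$, where ${\sf K}$ is the complete elliptic integral and $k^2=4e/(p-6+2e)$. A radial cycle runs from the apastron $(x,y)=(q,1)$, through the periastron $x=y$, to the apastron $(1,q)$. It takes an azimuth of exactly $\kappa^{-1}\ln(1/q)$. The two endpoints represent the same $(u,u',L)$, so at each apastron we reset $(1,q)\to(q,1)$.

The separatrix is $q=0$, where $\kappa^2=2e/(3+e)$. The origin is the unstable circular orbit, of radius $r_*=6/(1+\kappa^2)$ and frequency $\Omega=r_*^{-3/2}$. The unit segments of the positive axes form the homoclinic orbit. The negative $x$ axis is the critical plunge, on which $u=1/r_*-2\kappa^2x/(1+x)^2$. A geodesic with small $q<0$ passes over the potential barrier and follows this axis. We end the evolution at a fixed radius $2<r_f\le4$, for example the light ring. It is reached at $x=-\rho+O(q)$, where
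\begin{equation}\label{rho}
\rho=\frac{\gamma(r_f)-\gamma(r_*)}{\gamma(r_f)+\gamma(r_*)},\qquad
\gamma(r)=\sqrt{4-r_*+2r_*/r}.
\end{equation}

{\it GSF model.} Our first assumption is that $a^\alpha=\eta a_{(1)}^\alpha+\eta^2a_{(2)}^\alpha+\cdots$ is a $C^\infty$ function of $(u,u',L,\eta)$ in the region visited by the orbit, separatrix included. It may contain both dissipative and conservative pieces. We collect the slow variables in $z=(\kappa,\eta t,\eta\varphi)$. Others, such as $E$, $L$, or the mass and spin absorbed by the hole, can be appended to $z$ without changing the argument. With $ds=\kappa\,d\varphi$, Eq.~(\ref{eom}) becomes
\begin{equation}\label{osc}
\frac{dx}{ds}=x+\eta f_1,\qquad \frac{dy}{ds}=-y+\eta f_2,\qquad \frac{dz}{ds}=\eta f_3,
\end{equation}
where the $f_i$ are smooth functions of $(x,y,z,\eta)$.

To first order, one radial cycle changes $(q,z)$ by $\eta F$, where $F(q,z)=\int(yf_1+xf_2,\,f_3)\,ds$ is evaluated on a geodesic cycle at $\eta=0$. We number the apastra by $n$, starting the orbit at $n=0$, and put $\sigma=\eta n$. The initial data may depend smoothly on $\eta$. The {\it adiabatic inspiral} $(q^{(0)},z^{(0)})(\sigma)$ solves $d(q,z)/d\sigma=F$ with the $\eta=0$ data. Our second assumption is that it stays among the bound eccentric orbits until, at $\sigma=\sigma_*$, it reaches a point $(0,z_*)$ with eccentricity $0<e_*<1$.

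Our third assumption is that $\Theta\equiv-\lim_{q\to0}F^q$ is positive at $z_*$. Let $E_c(L)$ be the energy of the unstable circular orbit. Expanding $g_3$ at fixed $g_2$ gives $E^2-E_c^2=-16\kappa^6L^2q+O(q^2)$. Since $dE_c/dL=\Omega$,
\begin{equation}\label{Theta}
\Theta=-\frac{E}{8\kappa^6L^2}\int_{-\infty}^{\infty}\left(a^{(1)}_t+\Omega\,a^{(1)}_\varphi\right)d\tau ,
\end{equation}
taken along the homoclinic orbit. The integral converges because $a^\alpha$ is orthogonal to the four-velocity, so the integrand vanishes on the circular orbit. The flux calculations of Ref.~\cite{Lhost} support $\Theta>0$ for $0.1\le e_*\le0.9$.

{\it Return map.} We first bring Eq.~(\ref{osc}) to a normal form of the kind familiar near a saddle point \cite{Moser}. We need it over a whole radial cycle, so we give the construction. Multiply the $f_i$ by a cutoff equal to 1 near the geodesic cycles of the adiabatic inspiral and near the critical plunge down to $r_f$. They are then defined for all $(x,y,z)$. The estimates below show that the orbit stays where the cutoff is 1. From now on ``smooth'' means $C^k$, with $k$ finite but as large as we wish.

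A change of $x$, $y$ or $z$ by $-\eta^jU$ alters the $\eta^j$ term of its equation by $-(D-\lambda)U$, with $\lambda=1$, $-1$ or $0$, respectively. By Taylor's theorem any smooth term can be written as
\begin{equation}
\sum_{i<i_0}q^i\left[C_i+C_i^xx+C_i^yy+x^2R_i^x(x)+y^2R_i^y(y)\right]+q^{i_0}R(x,y),
\end{equation}
where the dependence on $z$ is implicit. Factors of $q$ commute with $D$. The functions $1,x,y$ are eigenfunctions of $D$ with eigenvalues $0,1,-1$, so each can be removed unless its eigenvalue is $\lambda$. The term $x^2R_i^x$ is removed by $U=x^2\int_0^1v^{1-\lambda}R_i^x(vx)\,dv$, and $y^2R_i^y$ likewise. The last term is removed by
\begin{equation}
U=q^{i_0}\int_0^{\theta}{\rm e}^{\lambda v}R(x{\rm e}^{-v},y{\rm e}^{v})\,dv,\qquad \theta=\tfrac12\ln|x/y| .
\end{equation}
On bounded sets $1/|x|$, $1/|y|$ and ${\rm e}^{2|\theta|}$ are $O(1/|q|)$. The $k$th derivatives of this $U$ are therefore $O(|q|^{i_0-k-1})$, and $U$ is $C^k$ across the axes if $i_0\ge k+2$.

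Applying this procedure for $j=1,\dots,4$ gives smooth coordinates $(X,Y,Z)=(x,y,z)+O(\eta)$ in which
\begin{equation}\label{nf}
\frac{dX}{ds}=X(1+\eta\alpha_1),\qquad \frac{dY}{ds}=-Y(1+\eta\alpha_2),\qquad \frac{dZ}{ds}=\eta\alpha_3,
\end{equation}
up to $O(\eta^5)$. The $\alpha_i$ are smooth functions of $\eta$ and $\zeta\equiv(w,Z)$ alone, where $w=XY$. Hence $d\zeta/d\ln|X|=\eta V(\zeta,\eta)$, with $V$ smooth and $V^w=0$ at $w=0$.

Consider a passage that starts at apastron with $|w|\ge\eta^2$, and put $\Lambda=\ln(1/|w|)$. It lasts $s\le2\ell+O(1)$, and the Lipschitz constant of Eq.~(\ref{nf}) is $1+O(\eta)$. By Gronwall's inequality, the omitted $O(\eta^5)$ terms displace the orbit by $O(\eta^3)$. In Eq.~(\ref{nf}) the sign of $X$ is preserved. The passage therefore ends at the next apastron if $w>0$, and at $r_f$ if $w<0$. Both surfaces are crossed transversally.

During the passage $\ln|X|$ increases by $\Lambda+\ln Y_{\rm in}+\ln|X_{\rm out}|$. The last two terms are smooth functions of $\eta$ and of $\zeta$ at entry and exit, respectively. The apastron reset preserves $(q,z)$, so it changes $\zeta$ by a smooth $O(\eta)$ amount. By the implicit function theorem, the final value $\zeta^+$ is then, up to $O(\eta^3)$, a smooth function of the three arguments $\zeta$, $\eta$ and $\eta\Lambda$. When the second argument is zero, this function is the flow of $V$ for a time equal to the third. For $w>0$, Taylor expansion gives
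\begin{equation}\label{map}
\zeta^+=\zeta+\eta F(\zeta)+\eta^2H(\zeta)+O(\eta^3\Lambda^3).
\end{equation}
Here $F$ and $H$ are polynomials in $\Lambda$ with smooth coefficients, with leading terms $\Lambda V$ and $\frac12\Lambda^2V\cdot\nabla V$. The limit $\eta\to0$ at fixed $w$ shows that $F$ is the function defined earlier. The essential feature of Eq.~(\ref{map}) is that it contains no inverse powers of $w$.

We keep track of logarithms as follows. The symbol $S^{a,k}$ stands for a function $w^a\Pi+R$, where $\Pi$ is a polynomial of degree at most $k$ in $\Lambda$, with coefficients smooth in $Z$. The remainder $R$, and its derivatives with respect to $\Lambda$ and $Z$, are bounded by $w^{a+1}$ times powers of $\Lambda$. Indices add under multiplication. For $a\ge0$, integration from $w=0$ raises $a$ by one. The operator $\partial_w$ lowers $a$ by one, and maps $S^{0,k}$ into $S^{-1,k-1}$. Because $V^w$ vanishes at $w=0$,
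\begin{equation}\label{FH}
F^w=-\Theta+S^{1,1},\qquad F^Z=c\Lambda+b+S^{1,1},\qquad H^w=S^{0,1},\qquad H^Z=S^{0,2},
\end{equation}
where $\Theta$ and the vectors $c,b$ are smooth functions of $Z$. For $w<0$, the same expansion shows that the final passage changes $z$ by
\begin{equation}\label{last}
\eta(c\Lambda+b_f)+O(\eta|w|\Lambda+\eta^2\Lambda^2).
\end{equation}
Thus $c$ is the value of $f_3$ on the circular orbit. The vectors $b$ and $b_f$ are the finite parts, as $q\to0$, of $\int f_3\,ds$ over a bound and a plunging geodesic passage.

{\it Summation over the inspiral.} Let $\nu(\zeta)$ be the interval of $\sigma$ in which the flow of $F$ carries $\zeta$ to $w=0$, and let $J(\zeta)$ be the value of $Z$ on arrival. Then $F\cdot\nabla\nu=-1$ and $F\cdot\nabla J=0$. Near $w=0$ the flow obeys $Z=J+\int_0^w(F^Z/F^w)\,dw$ and $\nu=-\int_0^wdw/F^w$. The $Z$ derivatives of $F^Z/F^w$ are $O(\Lambda)$, hence integrable. Gronwall's inequality gives a unique solution for each $J$, and shows that $Z-J$ and its derivatives in $J$ and $\Lambda$ are $O(w\Lambda)$. Substituting back twice and inverting, we find
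\begin{equation}\label{nuJ}
\nu=\frac w\Theta+S^{2,1},\qquad J=Z+\frac{c\,\chi(w)+bw}{\Theta}+S^{2,2},\qquad \chi(w)\equiv w(1-\ln w).
\end{equation}
The flow extends $(\nu,J)$ to smooth coordinates on a tube around the whole adiabatic inspiral. In this tube $\nu$ and $w$ are comparable.

We now compute the change of $\nu$ and $J$ in one cycle, supposing that $w,w^+\ge\eta^2$. The singular part involves the functions
\begin{equation}
K(v,v_1)=\chi(v_1)-\chi(v)+(v_1-v)\ln v,\qquad B(m)=\ln\Gamma(m+1)-m\ln m+m .
\end{equation}
They are related by the exact identity
\begin{equation}\label{tele}
K(\eta m,\eta m-\eta)=\eta\,[B(m-1)-B(m)].
\end{equation}
We claim that
\begin{align}
\nu^+-\nu&=-\eta+\eta^2Q+\epsilon_1,\label{stepnu}\\
J^+-J&=\eta\,c(J)\,[B(\nu^+/\eta)-B(\nu/\eta)]+\eta^2\tilde Q+\epsilon_2,\label{stepJ}
\end{align}
where
\begin{equation}
Q=H\cdot\nabla\nu+\tfrac12\nabla^2\nu(F,F),\qquad
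\tilde Q=H\cdot\nabla J+\tfrac12\nabla^2J(F,F)+\frac{c(J)}{2\nu},
\end{equation}
and $\nabla^2$ denotes the Hessian. Equations (\ref{FH}) and (\ref{nuJ}) give $Q=S^{0,1}$. They also give $\tilde Q=S^{0,2}$, because the last term cancels the pole coming from $\partial_w^2J=-c/(\Theta w)+S^{0,2}$. The errors $\epsilon_1,\epsilon_2$ are estimated in two ranges.

(1) Suppose $w\ge C\eta$, with $C$ so large that a cycle changes $w$ by less than half. We expand $\nu$ and $J$ to second order in $\zeta^+-\zeta$, whose $w$ and $Z$ components are $O(\eta)$ and $O(\eta\Lambda)$. We have $\partial_w^3\nu=O(1/w)$. The other derivatives of $\nu$ through third order are bounded by powers of $\Lambda$, and any such power is $O(1/w)$. Hence $\epsilon_1=O(\eta^3/w)$.

For $J$ we have $\partial_w^3J=c/(\Theta w^2)+O(\Lambda/w)$, while $\partial_w^2J$ and $\partial_w^2\partial_ZJ$ are $O(1/w)$. The other derivatives are bounded by powers of $\Lambda$. All terms beyond order $\eta^2$ are thus $O(\eta^3\Lambda/w)$, except for the third-order Taylor remainder of $c\chi(w)/\Theta$ in $w$, which is $O(\eta^3/w^2)$. In this remainder we may replace $w$, $w^+-w$ and $c(Z)$ by $\Theta\nu$, $-\eta\Theta$ and $c(J)$, at the cost of $O(\eta^3\Lambda/w)$. It then equals $c(J)[K(\nu,\nu-\eta)+\eta^2/(2\nu)]$. Finally we use Eq.~(\ref{tele}), with $dB/dm=O(1/m)$ and $\nu^+-\nu+\eta=O(\eta^2\Lambda)$. This gives $\epsilon_2=O(\eta^3\Lambda/w)$.

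(2) Suppose $w<C\eta$. Equations (\ref{map}), (\ref{FH}) and (\ref{nuJ}) give directly $\nu^+=\nu-\eta+O(\eta^2\ell)$, so in particular $\nu>\eta/2$. Up to $O(\eta^2\ell^2)$, they also give
\begin{equation}
Z^+-Z=\eta\,[b-c\ln(\Theta\nu)],\qquad J=Z+c\chi(\nu)+\nu(b-c\ln\Theta),
\end{equation}
and the second relation holds at both ends of the cycle. Hence $J^+-J=cK(\nu,\nu^+)+O(\eta^2\ell^2)$. Replacing $\nu$ by $\nu^++\eta$ in $K$ and in $\eta B(\nu/\eta)$ costs $O(\eta^2\ell)$, after which Eq.~(\ref{tele}) applies. In this range, therefore, $\epsilon_1=O(\eta^2\ell)$ and $\epsilon_2=O(\eta^2\ell^2)$.

We can now sum. Each cycle lowers $\nu$ by $\eta[1+o(1)]$. Range (2) thus contains $O(1)$ cycles, and sums over the starting points of the cycles obey $\sum1/w=O(\ell/\eta)$ and $\sum\Lambda^k=O(1/\eta)$. It follows that $\sum|\epsilon_1|=O(\eta^2\ell)$ and $\sum|\epsilon_2|=O(\eta^2\ell^2)$. Since $J^+-J=O(\eta^2/w)$, we also have $J_n=z_*+O(\eta\ell)$. By induction, the orbit stays in the tube.

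We may therefore set $J=z_*$ in $c$ at a total cost of $O(\eta^2\ell^2)$, and in $Q$ and $\tilde Q$ at a total cost of $O(\eta^2\ell)$. From here on $\Theta,c,b,b_f,\kappa,r_*,\Omega$ and $\rho$ are evaluated at $z_*$. The $B$ terms telescope. Because $\partial_\nu Q=O(1/\nu)$ and $\partial_\nu\tilde Q=O(\Lambda/\nu)$, the remaining sums can be replaced by integrals, with errors $O(\eta^2\ell)$ and $O(\eta^2\ell^2)$. Write the initial values as $\nu_0=\sigma_*+\eta\hat\nu+O(\eta^2)$ and $J_0=z_*+\eta\hat J+O(\eta^2)$, and define
\begin{equation}\label{N}
N=\frac{\sigma_*}\eta+N_1,\qquad N_1=\hat\nu+\int_0^{\sigma_*}Q\,d\nu,\qquad \xi=N-\lfloor N\rfloor,\qquad d=\min(\xi,1-\xi).
\end{equation}
With $m=N-n$, the sum of Eq.~(\ref{stepnu}) is
\begin{equation}\label{nun}
\nu_n=\eta m-\eta\int_0^{\nu_n}Q\,d\nu+O(\eta^2\ell).
\end{equation}

We exclude fine-tuned orbits by requiring $d\ge\eta\ell^2$. Consider the first $n$ for which $w_{n+1}<\eta^2$. There $w_n=O(\eta)$, so Eqs.~(\ref{nun}) and (\ref{map}) give $w_n=\eta\Theta m$ and $w_{n+1}=\eta\Theta(m-1)$, each up to $O(\eta^2\ell)$. The condition on $d$ forces $m=\xi$. Thus
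\begin{equation}\label{pseudo}
w_{\lfloor N\rfloor}=\eta\Theta\,[\xi+O(\eta\ell)],\qquad
w_{\lfloor N\rfloor+1}=-\eta\Theta\,[1-\xi+O(\eta\ell)].
\end{equation}
The second value is less than $-\eta^2$. The orbit therefore completes exactly $\lfloor N\rfloor+1$ radial cycles and then plunges.

For $n\le\lfloor N\rfloor$ we may now replace $\nu_n$ by $\eta m$ in the integration limits and in $B$, within the stated errors. (For $m\le1$ this uses $dB/dm=O(\ell)$.) The sum of Eq.~(\ref{stepJ}) becomes
\begin{equation}\label{Jn}
J_n=z_*+\eta\left[\hat J+\int_{\eta m}^{\sigma_*}\tilde Q\,d\nu+\frac c2\ln\frac{\eta m}{\sigma_*}\right]+\eta c\,\beta(m)+O(\eta^2\ell^2),
\end{equation}
where
\begin{equation}
\beta(m)=\ln\Gamma(m+1)-(m+\tfrac12)\ln m+m-\tfrac12\ln2\pi
\end{equation}
is Binet's function, the remainder in Stirling's formula.

It remains to return to $z$. The inverse of Eq.~(\ref{nuJ}) has $\partial_JZ=1+S^{1,1}$ and $\partial_\nu Z=c\ln(\Theta\nu)-b+S^{1,2}$, and $z-Z$ is $\eta$ times a smooth function. We expand $Z(\nu_n,J_n)$ about $(\eta m,z_*)$. The displacements are $O(\eta\nu\Lambda+\eta^2\ell)$ in $\nu$ and $O(\eta\ell)$ in $J$, and $\partial_\nu^2Z=O(1/\nu)$. The quadratic terms are thus $O(\eta^2\ell^2)$. Since $m\beta(m)$ is bounded, $\partial_JZ$ can be replaced by 1 where it multiplies $\beta$. We obtain
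\begin{equation}\label{zn}
z_n=A_0(\eta m)+\eta A_1(\eta m)+\eta c\,\beta(m)+O(\eta^2\ell^2),
\end{equation}
where $A_0(\nu)=z^{(0)}(\sigma_*-\nu)$, and $A_1$ is independent of $\eta$ and smooth for $\nu>0$. As $\nu\to0$,
\begin{align}
A_0&=z_*-\nu\,[b+c-c\ln(\Theta\nu)]+O(\nu^2\ln^2\nu),\nonumber\\
A_1&=\hat z-\tfrac12[b-c\ln(\Theta\nu)]+O(\nu\ln^2\nu),\label{A}
\end{align}
for some constant vector $\hat z$.

{\it Results.} The normal form is not needed to apply these formulas. At fixed $\sigma<\sigma_*$, the ordinary 1PA inspiral \cite{HF,PW} gives the apastron values as $z_n=z^{(0)}(\sigma)+\eta z^{(1)}(\sigma)+O(\eta^2)$, using only $a^\alpha_{(1)}$ and $a^\alpha_{(2)}$. Comparison with Eq.~(\ref{zn}) shows that $z^{(1)}=A_1+N_1\,dA_0/d\nu$, with $\nu=\sigma_*-\sigma$. The 1PA correction therefore diverges at the separatrix as
\begin{equation}\label{read}
z^{(1)}=(N_1+\tfrac12)\,[c\ln(\Theta\nu)-b]+\hat z+O(\nu\ln^2\nu).
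\end{equation}
The azimuthal component of $c$ is $1/\kappa\ne0$. The coefficient of the logarithm thus determines $N_1$, and the finite part determines $\hat z$.

Under our three assumptions, and for sufficiently small $\eta$ with $d\ge\eta\ell^2$, Eq.~(\ref{zn}) now reads
\begin{equation}\label{uniform}
z_n=\left[z^{(0)}+\eta z^{(1)}+\eta N_1\frac{dz^{(0)}}{d\sigma}\right]_{\sigma=\sigma_n}
+\eta c\,\beta(N-n)+O(\eta^2\ell^2),\qquad \sigma_n=\eta(n-N_1),
\end{equation}
uniformly for $0\le n\le\lfloor N\rfloor$. Since $z$ contains $\eta t$ and $\eta\varphi$, the time and azimuth of each of these apastra are given to $O(\eta\ell^2)$.

For the plunge, set $m=\xi$ in Eqs.~(\ref{zn}) and (\ref{A}), and write $T=b-c\ln(\eta\Theta)$. This gives
\begin{equation}
z_{\lfloor N\rfloor}=z_*+\eta\left[\hat z-(\xi+\tfrac12)T+c\ln\frac{\Gamma(\xi+1)}{\sqrt{2\pi}}\right]+O(\eta^2\ell^2).
\end{equation}
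By Eqs.~(\ref{map}), (\ref{last}) and (\ref{pseudo}), the last cycle adds $\eta(T-c\ln\xi)$, and the final passage adds $\eta[T+b_f-b-c\ln(1-\xi)]$. Each has an error $O(\eta\delta)$, where
\begin{equation}
\delta\equiv\eta\ell^2+\eta\ell/d .
\end{equation}
At $r=r_f$, therefore,
\begin{equation}\label{zf}
z_f=z_*+\eta\left[\hat z+(\tfrac32-\xi)T+b_f-b+c\ln\frac{\Gamma(\xi)}{\sqrt{2\pi}\,(1-\xi)}\right]+O(\eta\delta).
\end{equation}

The time and azimuth components of $c,b,b_f$ are purely geodesic. For $\varphi$ they are $1/\kappa$, $0$ and $\kappa^{-1}\ln\rho$. For $t-\varphi/\Omega$ the integrand vanishes on the circular orbit, so $c=0$, and $b,b_f$ are convergent integrals along the critical geodesics. These integrals are known in closed form [Eq.~(11) of Ref.~\cite{Lhost}]. Each half of the homoclinic orbit contributes $I(r_*)$, and the plunge contributes $I(r_*)-I(r_f)$, where
\begin{equation}
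I(r)=\frac{r_*-2}{r_*-4}\,r\gamma+\frac{2(r_*-2)(r_*^2-r_*-8)}{(r_*-4)^{3/2}}\arctan\frac{\gamma}{\sqrt{r_*-4}}-4\,{\rm artanh}\frac\gamma2
\end{equation}
and $\gamma=\gamma(r)$ is given in Eq.~(\ref{rho}). Let $\bar t$ and $\bar\varphi$ be the time and azimuth components of $z_*/\eta+\hat z$. Then
\begin{align}
\varphi_f&=\bar\varphi+\frac1\kappa\left[\left(\frac32-\xi\right)\ln\frac1{\eta\Theta}
+\ln\frac{\rho\,\Gamma(\xi)}{\sqrt{2\pi}\,(1-\xi)}\right]+O(\delta),\label{phif}\\
t_f&=\bar t+\frac{\varphi_f-\bar\varphi}{\Omega}+(3-2\xi)\,I(r_*)-I(r_f)+O(\delta).\label{tf}
\end{align}
The error tends to zero with $\eta$ throughout the allowed range of $\xi$, and it is $O(\eta\ell^2)$ whenever $d\ge1/\ell$. Since $\xi$ is a periodic sawtooth in $1/\eta$, the excluded mass ratios form a fraction $O(\eta\ell^2)$ of each period.

The orbit between apastra follows with the same accuracy. During one passage the osculating $\kappa$ drifts by $O(\eta\ell)$, over an azimuth $O(\ell)$. By Eq.~(\ref{nf}), $X$ and $Y$ then follow their geodesic exponentials with relative error $O(\eta\ell^2)$. Equations (\ref{nun}) and (\ref{Jn}) give $w_n=q^{(0)}(\sigma_n)[1+O(\delta)]$. Now launch from apastron $n$ the geodesic with elements $(q^{(0)},\kappa^{(0)})(\sigma_n)$. For the final passage use $q=-\eta\Theta(1-\xi)$ and the value of $\kappa$ at $z_*$. The true elements differ from those of this geodesic by $O[\delta(|x|+|y|)+\eta\ell]$, and the integral of this bound over the passage is $O(\delta)$. These arcs therefore reproduce $r(\varphi)$ and $t(\varphi)$ to $O(\delta)$ over the entire evolution.

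The number $\xi$ also supplies the crossing phase needed in the transition model of Ref.~\cite{BCLLP}. We have $q-w=O[\eta(|x|+|y|)+\eta^2]$, so at the last periastron $q=\eta\Theta[\xi+O(\eta^{1/2})]$. To leading order, the separatrix is then crossed where the integral in Eq.~(\ref{Theta}) has accumulated a fraction $\xi$ of its total. The periastron value of $q/(\eta\Theta)$ corresponds to the pseudo-phase of Ref.~\cite{NO}, whose error is thus reduced here from $O(\eta^{1/3}\ell^{1/3})$ to $O(\eta^{1/2})$. The length of the last whirls is set by $w/(\eta\Theta)$, for which the error in Eq.~(\ref{pseudo}) is only $O(\eta\ell)$.

The correction $\beta(m)/\kappa$ to the azimuth in Eq.~(\ref{uniform}) is universal: it depends only on $e_*$ and on the number $m$ of remaining cycles. For large $m$ it is $1/(12\kappa m)$. For example, $e_*=0.2$ gives $\kappa=8^{-1/2}$ and a correction of about $0.24/m$ radians, however small the mass ratio.

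The power of $\eta$ in our error cannot be improved without the third-order force. To see this, replace $a^\alpha(\eta)$ by $a^\alpha(\eta+\eta^3)$, which leaves $a^\alpha_{(1)}$ and $a^\alpha_{(2)}$ unchanged. At fixed $\sigma<\sigma_*$, ordinary averaging shows that $\varphi_n$ changes by the azimuthal component of $\eta(\sigma\,dz^{(0)}/d\sigma-z^{(0)})+O(\eta^2)$. By Eq.~(\ref{A}), the coefficient of $\eta$ is nonzero near $\sigma_*$.

{\it Conservative effects.} Reference \cite{WABGS} examined the dephasing caused by dropping the conservative GSF, and we can now follow this effect into the plunge. The first-order conservative piece produces no net change in $E$ or $L$ over a geodesic cycle, so it does not contribute to $F$. Dropping it changes only $N_1$, $\bar t$ and $\bar\varphi$ in Eqs.~(\ref{phif}) and (\ref{tf}), each by $O(1)$. The same is true of an $O(\eta)$ adjustment of the initial data, such as the frequency matching of Ref.~\cite{WABGS}. If $d$ is bounded away from zero in both models, their plunges differ by
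\begin{equation}
\Delta\varphi_f=-\frac{\Delta\xi}{\kappa}\ln\frac1\eta+O(1),\qquad
\Delta t_f=\frac{\Delta\varphi_f}{\Omega}+O(1),\qquad \Delta\xi=\Delta N_1\ \ ({\rm mod}\ 1).
\end{equation}
Unless $\Delta N_1$ is an integer, the errors in the time and azimuth of plunge therefore grow like $\ln(1/\eta)$. During the inspiral proper, by contrast, the dephasing stays bounded as $\eta\to0$.

{\it Concluding remarks.} We have shown that, for a smooth force, the 1PA inspiral determines an eccentric orbit through the separatrix with essentially no loss of accuracy. The argument carries over to equatorial orbits around a Kerr black hole of spin $\hat a$. With a prime denoting the Mino-time derivative, the geodesics obey $u'^2=E^2-1+2u-h_2u^2+2h_3u^3$, where $h_2=L^2+\hat a^2(1-E^2)$ and $h_3=(L-\hat aE)^2>0$. The variable $P=h_3u/2-h_2/12$ satisfies the Weierstrass equation with $g_2=h_2^2/12-h_3$. We apply Eq.~(\ref{chart}), append $E$ and $L$ to $z$, and extend the forcing terms smoothly off the invariant submanifold of physical states. The system then has the form (\ref{osc}), so Eqs.~(\ref{uniform}) and (\ref{zf}) hold under the same assumptions.

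Several limitations remain. First, smoothness on phase space is an assumption. It holds for local radiation-reaction models and for any smooth fit of GSF data in $(u,u',L)$. The exact GSF, however, depends on the past history of the orbit. Its power-law tails may add terms that decay only as inverse powers of $\ln(1/|q|)$, and our estimates do not cover these. Second, the error constants are not uniform as $e_*\to0$, where the transition takes its quasicircular form, or as $e_*\to1$. Third, inclined Kerr orbits pass through resonances and need separate treatment. Finally, our results are asymptotic, and we have not tested them numerically. A comparison with direct integrations of Eq.~(\ref{osc}) would show the size of the error constants at astrophysical mass ratios.

\end{document}
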